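\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\RR{\mathbf{R}}
\def\TT{\mathbf{T}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bL{\mathbf{L}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\El{{\rm E}}
\def\ex{{\rm ex}}
\def\Edg{\mathcal{E}}
\def\acts{\curvearrowright}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{On Cocycle Superrigidity of Bernoulli Actions with Linear Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popa's theorem untwists cocycles over generalized Bernoulli actions of Kazhdan
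groups when the target group is discrete or compact.
We show that it holds for the target $\GL_d(k)$, where $k$ is a local field of
characteristic zero, if and only if $d\le 2$, and that it fails for every simple
algebraic target of rank at least two.
The counterexamples are Kazhdan groups built from matrices whose entries are
polynomials in the symbols of an expander code.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

Popa's Cocycle Superrigidity Theorem \cite{Po1} untwists every measurable cocycle
over an ergodic generalized Bernoulli action of a Kazhdan group, provided that the
target is a closed subgroup of the unitary group of a finite von Neumann algebra.
Countable groups and compact groups qualify. Non-compact simple Lie groups, which are
the targets in Zimmer's theorem, do not (the two theorems are compared in
\cite[\S 1.3]{Fu}). Does Popa's theorem nevertheless hold for linear targets?
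We are not aware of an earlier answer to this question. The answer is negative, and we
begin with the simplest instance (the general statement is Theorem~\ref{T:main}).

\begin{thm}[{\bf A Linear Cocycle That Does Not Untwist}]
\label{T:special}
There exist a countable group $\Gamma$ with property (T), a subgroup $\Gamma_0$ of
infinite index, and a continuous Zariski dense cocycle
\[
	\alpha:\Gamma\times\{0,1\}^{\Gamma/\Gamma_0}\to\SL_3(\RR)
\]
which, for the uniform Bernoulli measure, is not measurably cohomologous to a
homomorphism. The same is true of its pull-back to the essentially free generalized
Bernoulli action on $\{0,1\}^{(\Gamma/\Gamma_0)\sqcup\Gamma}$.
\end{thm}

In particular, the hypotheses of integrability and Zariski density, familiar from
Zimmer's theory, do not restore superrigidity. This paper does three things.
\begin{enumerate}
\item
	It constructs, over any Kazhdan group $Q$, a Kazhdan group $N\rtimes Q$ for which
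	every bounded function on a $Q$-space defines its own cohomology class of linear
	cocycles.
\item
	It determines the general linear groups for which Popa's theorem holds, and also
	the simple algebraic groups, apart from $\Sp(n,1)$ and $F_4^{-20}$.
\item
	It exhibits a Kazhdan group whose finite index subgroups have character varieties
	of dimension proportional to the index.
\end{enumerate}
In these examples $\Gamma_0$ is an infinite normal subgroup, so the actions are weakly
mixing but not mixing. We do not know whether the classical Bernoulli action
$\Gamma\acts (X_0,\mu_0)^\Gamma$ of a Kazhdan group can carry a linear cocycle that does
not untwist.

\subsection{The Statement of the Main Theorem}
We use the following conventions. Acting groups are countable, and p.m.p. stands for
measure preserving on a standard probability space.
\begin{description}
\item[local fields]
	$k$ is a local field of characteristic zero. The closure of $\QQ$ in $k$ is
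	denoted by $k_0$. It is $\RR$ or $\QQ_p$, with the usual absolute value, which we
	extend to the algebraic closure of $k$.
\item[cohomologous cocycles]
	Two measurable cocycles $\beta,\beta':\Gamma\times Z\to L$ are
	\emph{cohomologous} if $\beta'(g,z)=\phi(g.z)\beta(g,z)\phi(z)^{-1}$ a.e. for a
	measurable $\phi:Z\to L$. An action is \emph{$L$-Cocycle Superrigid} if all its
	$L$-valued cocycles are cohomologous to homomorphisms.
\item[standard cocycles]
	A cocycle is \emph{standard} if it is cohomologous to one of the form
	$\varrho(g)\kappa(g,z)$, where $\varrho$ is a homomorphism and $\kappa$ takes
	values in a compact subgroup. This is weaker than being cohomologous to a
	homomorphism.
\item[Zariski dense cocycles]
	A cocycle into the group $\bG(k)$ of points of an algebraic $k$-group is
	\emph{Zariski dense} if it is not cohomologous to a cocycle into $\bH(k)$ for any
	proper $k$-subgroup $\bH<\bG$.
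\item[admissible targets]
	A group $L$ is \emph{admissible} if the action $\Gamma\acts(X_0,\mu_0)^I$ is
	$L$-Cocycle Superrigid for every Kazhdan group $\Gamma$, every countable
	$\Gamma$-set $I$ without finite orbits, and every base $(X_0,\mu_0)$.
	Countable groups and second countable compact groups are admissible by Popa's
	theorem (\cite{Po1}; see \cite[Theorems 1.2, 1.3, Proposition 1.4]{Fu}).
\end{description}

\begin{thm}[{\bf Cocycles from Bounded Functions}]
\label{T:main}
Let $\bG$ be $\SL_d$ with $d\ge3$, or $\Sp_4$, and let $Q$ be a Kazhdan group.
There is a Kazhdan group $\Gamma=N\rtimes Q$, depending on $k$, with the following
property. Let $Q\acts X$ be a p.m.p. action, viewed as an action of $\Gamma$.
Then each $f\in L^\infty(X,k_0)$ determines a cocycle
\[
	\alpha_f:\Gamma\times X\to\bG(k),
\]
which is continuous if $Q\acts X$ is an action by homeomorphisms of a compact space and
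$f$ is continuous. Let $Z\to X$ be any extension of p.m.p. $\Gamma$-actions, let
$\iota:\bG\to\bL$ be a non-trivial $k$-homomorphism to a linear algebraic $k$-group, and let
$\beta_f:\Gamma\times Z\to\bL(k)$ be the pull-back of $\iota\circ\alpha_f$. Then:
\begin{enumerate}
\item $\beta_f$ and $\beta_{f'}$ are cohomologous only if $f=f'$ a.e.
\item $\beta_f$ is standard only if $f$ is a.e. constant.
\item If $\beta_f$ is cohomologous to a cocycle lifted from a quotient $Z\to Z'$, then
	$f$, as a function on $Z$, is lifted from $Z'$.
\item The pull-back of $\alpha_f$ to $Z$ is Zariski dense in $\bG$.
\end{enumerate}
\end{thm}

The action of $Q$ is arbitrary here. Thus the theorem also applies to Gaussian actions,
the other class of malleable actions considered in \cite{Fu}.

\subsection{Admissible algebraic groups}

\begin{thm}[{\bf The Range of Popa's Theorem}]
\label{T:targets}
\mbox{}
\begin{enumerate}
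\item
	The groups $\GL_d(k)$ and $\SL_d(k)$ are admissible if and only if $d\le2$.
\item
	Let $\bL$ be a connected almost $k$-simple group. If its $k$-rank is at least $2$,
	then $\bL(k)$ is not admissible. If its $k$-rank is at most $1$, then $\bL(k)$ is
	admissible, except possibly when $k=\RR$ and $\bL(\RR)$ is locally isomorphic to
	$\Sp(n,1)$, $n\ge2$, or to $F_4^{-20}$.
\end{enumerate}
In the non-admissible cases superrigidity fails for a transitive index set, and also for
an essentially free action, with any non-trivial base.
\end{thm}

The positive statements follow from Popa's theorem and a known reduction to compact
targets. The negative statements are the new content.

\subsection{Comparison with earlier work}
\label{SS:compare}
Popa's theorem has been extended to many other acting groups
\cite{Po2,PS,BT}, and a very general form was recently given by Novac and Vaes
\cite[\S 6]{NV}. All these results concern targets with a bi-invariant metric.
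The theorems of Zimmer \cite{Zi}, Fisher--Margulis \cite{FM}, Corlette--Zimmer \cite{CZ} and
Fisher--Hitchman \cite{FH} do allow linear targets, but they concern semisimple groups and
their lattices. Theorem~\ref{T:main} shows that property (T) together with
malleability cannot replace that assumption.

It is known that linear representations of Kazhdan groups can move in families, as those
of the elementary subgroup of $\SL_3(\ZZ[t])$ do. A Bernoulli shift, however, calls for
infinitely many independent parameters. Let $R$ be a polynomial ring in variables indexed by
an infinite group $Q$, and let $\El(R)$ be the elementary subgroup of $\SL_3(R)$. Then $\El(R)\rtimes Q$ has the
desired cocycles, but it is not Kazhdan: discarding each variable with small probability
gives a $Q$-invariant random subgroup of infinite index in $\El(R)$ that contains any given
element with high probability.

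We remove this obstacle in a way that has a parallel in the proof of Popa's theorem, as presented in
\cite[\S 4]{Fu}. That proof opposes a local rigidity statement (cocycles into a discrete
group that agree with high probability are cohomologous) to a continuous deformation of the
Bernoulli shift. We impose linear equations on the variables so that the solutions are
locally rigid in the same sense: invariant random solutions that agree at most places agree
everywhere. This rigidity gives property (T). Over a local field the solutions can still be
deformed, by changing all coordinates a little, and this gives the cocycles.

The equations are those of Tanner's codes \cite{Ta}, and the count in
Proposition~\ref{P:local} is the distance estimate for the expander codes of Sipser and
Spielman \cite{SS}. Such codes appear in ergodic theory in the work of Austin, Bowen and Shriver
\cite{ABS}. Spectral measures on root subgroups are used as in Shalom \cite{Sh}, and the
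passage from root subgroups to the whole group follows Dymara--Januszkiewicz \cite{DJ} and
Ershov--Jaikin-Zapirain \cite{EJ}.

\subsection{Two complements}
Finite $Q$-sets in Theorem~\ref{T:main} lead to the following statement. It is of interest
when $Q$ is infinite and residually finite.

\begin{cor}[{\bf Large Character Varieties}]
\label{C:characters}
Let $\Gamma=N\rtimes Q$ be the Kazhdan group constructed for Theorem~\ref{T:main}, and let
$\Gamma'=N\rtimes Q'$ with $Q'$ of finite index in $Q$. Then the variety of characters of
representations of $\Gamma'$ in $\bG$ has dimension at least $[\Gamma:\Gamma']$.
\end{cor}

By Schreier's formula, no finitely generated group has faster growth. The next example is
independent of the main construction. It shows that for non-linear Lie targets the general
form of Popa's theorem fails even for classical Bernoulli actions.

\begin{exmp}[{\bf A Lie target}]
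\label{E:Lie}
Let $a\in H=\SL_3(\ZZ)$ have no eigenvalue of modulus one, and let
$\Gamma=\langle H,t\mid ta=at\rangle$. The Kazhdan subgroup $H$ is wq-normal in $\Gamma$, so
\cite[Theorem 1.3, Proposition 1.4]{Fu} apply to $\Gamma\acts\{0,1\}^\Gamma$. This action is
not $L$-Cocycle Superrigid for $L=\TT^3\rtimes H$, where $\TT=\RR/\ZZ$.
\end{exmp}

\section{Generalities and Preliminaries}

\subsection{Property (T)}
Unitary representations are taken on separable Hilbert spaces, and $P_H$ denotes the
orthogonal projection onto the vectors fixed by a subgroup $H$. A sequence of unit vectors
$\xi_j$ is \emph{asymptotically invariant} if $\|\pi(g)\xi_j-\xi_j\|\to0$ for each $g$.
We need two standard facts (see \cite{BHV}).
\begin{itemize}
\item[(T1)]
	If $H$ has property (T) and $\xi_j$ is asymptotically $H$-invariant, then
	$\|\xi_j-P_H\xi_j\|\to0$.
\item[(T2)]
	If $Q$ has property (T), there is a list $s_1,\dots,s_D\in Q$, with repetitions
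	allowed and $D=3r$ for an integer $r$, such that for all unitary representations $\pi$
	\[
		\Big\|\frac1D\sum_{i=1}^D\pi(s_i)-P_Q\Big\|\le\frac16 .
	\]
\end{itemize}
For (T2), note that the average over a finite symmetric generating set containing the
identity satisfies this estimate with some constant less than $1$. Take a high power of this
average, and repeat each term three times.

\subsection{Elementary groups}
\label{SS:elementary}
Let $\bG$ be $\SL_d$, $d\ge3$, or $\Sp_4$. Denote its root system by $\Phi$ and its root
homomorphisms by $x_\gamma$, $\gamma\in\Phi$. For a commutative ring $R$, let
$\El(R)<\bG(R)$ be the subgroup generated by all the $x_\gamma(R)$.

\begin{thm}[Ershov--Jaikin-Zapirain \cite{EJ}, Ershov--Jaikin-Zapirain--Kassabov \cite{EJK}]
\label{T:EJK}
If $R$ is a finitely generated commutative ring, then $\El(R)$ has property (T).
\end{thm}

Our rings will not be finitely generated, so we also need an estimate that does not depend
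on the number of generators. Let $\Pi\subset\Phi$ consist of the simple roots and the lowest
root:
\[
	\Pi=\{\epsilon_i-\epsilon_{i+1}\mid i\in\ZZ/d\}\ \text{ for }\SL_d,\qquad
	\Pi=\{2\epsilon_2,\ \epsilon_1-\epsilon_2,\ -2\epsilon_1\}\ \text{ for }\Sp_4 .
\]

\begin{prop}[{\bf From root subgroups to $\El(R)$}]
\label{P:roots}
Let $R$ be a countable commutative ring containing $R_0=\ZZ[1/M]$, where $100!$ divides $M$.
Let $A\subset R$ be an $R_0$-submodule that contains $1$ and generates $R$ as a ring. Then
every vector $\xi$ in a unitary representation of $\El(R)$ satisfies
\[
	\|\xi-P_{\El(R)}\xi\|^2\le3\sum_{\gamma\in\Pi}\|\xi-P_{x_\gamma(A)}\xi\|^2 .
\]
\end{prop}

This is a variant of results in \cite{EJ,CK}. A full proof is given in the Appendix.

\section{Cohomology of Linear Cocycles}
In this section $\Gamma\acts Z$ is any p.m.p. action. Let $\beta:\Gamma\times Z\to\GL_m(k)$
be a cocycle and let $g\in\Gamma$. The \emph{exponent} of $\beta$ along $g$ is
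\[
	\ex_\beta(g,z)=\lim_{j\to\infty}\frac1j\log\|\beta(g^j,z)\| ,
\]
provided that the limit exists in measure. We use the operator norm.

\begin{lem}[{\bf Exponents are invariants}]
\label{L:exponent}
Suppose that $\ex_\beta(g,\cdot)$ exists.
\begin{enumerate}
\item If $\beta'$ is cohomologous to $\beta$, then $\ex_{\beta'}(g,\cdot)$ exists and
	equals $\ex_\beta(g,\cdot)$ a.e.
\item If $\beta$ is standard, then $\ex_\beta(g,\cdot)$ is a.e. constant.
\item If $\beta$ is cohomologous to a cocycle lifted from a quotient $Z'$, then
	$\ex_\beta(g,\cdot)$ is lifted from $Z'$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\beta'(g,z)=\phi(g.z)\beta(g,z)\phi(z)^{-1}$ and put
$\psi=\log^+\|\phi\|+\log^+\|\phi^{-1}\|$. Then
\[
	\big|\log\|\beta'(g^j,z)\|-\log\|\beta(g^j,z)\|\big|\le\psi(g^j.z)+\psi(z).
\]
The law of $\psi(g^j.z)$ does not depend on $j$, so the right hand side divided by $j$ tends
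to $0$ in measure. This proves (1). For a cocycle $\varrho(g)\kappa(g,z)$ as in the definition
of a standard cocycle, the exponent along $g$ is the logarithm of the spectral radius of
$\varrho(g)$. So (2) follows from (1). Finally, (3) follows from (1) because a limit in
measure of functions lifted from $Z'$ is lifted from $Z'$.
\end{proof}

\begin{lem}[{\bf Zariski density}]
\label{L:dense}
Let $\beta:\Gamma\times Z\to\bG(k)$ be a cocycle, and let $R_0\subset k$ be unbounded.
Suppose that for all $\gamma\in\Phi$ and $t\in R_0$ there is $g\in\Gamma$ with
$\beta(g,z)=x_\gamma(t)$ for a.e. $z$. Then $\beta$ is Zariski dense.
\end{lem}
\begin{proof}
This is the usual Borel density argument. Suppose that
$\phi(g.z)^{-1}\beta(g,z)\phi(z)\in\bH(k)$. By Chevalley's theorem, $\bH$ is the stabilizer
of a $k$-line $\ell$ in a $k$-representation of $\bG$. The law $\nu$ of the random line
$\phi(z)\ell$ is invariant under $x_\gamma(t)$ for all $t\in R_0$.

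For a vector $v\neq0$, the map $t\mapsto x_\gamma(t)v$ is polynomial, and its leading
coefficient is fixed by the root subgroup of $\gamma$. Thus, as $|t|\to\infty$, the translates
of any line by $x_\gamma(t)$ converge to a line fixed by this subgroup. By dominated
convergence, $\nu$ is concentrated on such lines. The root subgroups generate $\bG$, so
$\nu$-a.e. line is fixed by $\bG$. These lines are translates of $\ell$, and therefore
$\bH=\bG$.
\end{proof}

\section{Rigidity and Deformation in an Expander Code}

\subsection{The code}
Fix a Kazhdan group $Q$ and a list $s_1,\dots,s_D$, $D=3r$, as in (T2). Consider the
bipartite graph with a left and a right copy of $Q$ as vertices and with edge set
\[
	\Edg=Q\times\{1,\dots,D\},
\]
where $(g,i)$ joins the left vertex $g$ to the right vertex $gs_i$. The group $Q$ acts by left
translations. The \emph{star} of a vertex is the list of the $D$ edges at that vertex, indexed
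by their second coordinates. So the star of the left vertex $g$ is $((g,i))_i$, and that of
the right vertex $g$ is $((gs_i^{-1},i))_i$.

Put $R_0=\ZZ[1/M]$, where $M=(D+100)!$ if $k_0=\RR$ and $M=p\,(D+100)!$ if $k_0=\QQ_p$.
This ring is dense in $k_0$. Choose a unit $\theta$ of $R_0$ with $|\theta|\le1/(2D^2)$.
Split $\{1,\dots,D\}$ into three sets $I_0,I_1,I_2$ of size $r$. For $c=1,2$ consider the
system of $r$ linear equations in $v_1,\dots,v_D$:
\begin{equation}
\tag{$C_c$}
	v_i=\theta\sum_{j\notin I_c}\frac{v_j}{i-j}\qquad(i\in I_c).
\end{equation}
A \emph{codeword} is a map from $\Edg$ to an $R_0$-module that satisfies $(C_1)$ on every
left star and $(C_2)$ on every right star.

\begin{lem}[{\bf Erasures}]
\label{L:erasures}
If elements $v_1,\dots,v_D$ of an $R_0$-module satisfy $(C_c)$, then any $r$ of them are
$R_0$-linear combinations of the other $2r$.
\end{lem}
\begin{proof}
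It suffices to show that all $r\times r$ minors of the matrix of the system are units of
$R_0$. Such a minor is $\pm\theta^m$ times an $m\times m$ minor of the matrix
$(1/(i-j))_{i\in I_c,\,j\notin I_c}$, for some $0\le m\le r$. By Cauchy's determinant formula,
the latter minor is a ratio of products of non-zero integers between $-D$ and $D$.
\end{proof}

\subsection{Rigidity}
A subset $S\subset\Edg$ is a \emph{stopping set} if every star that meets $S$ has more than
$r$ edges in $S$. By Lemma~\ref{L:erasures}, the set on which two codewords differ is a
stopping set. The following is thus the counterpart, for codewords, of the Local Rigidity
Theorem for cocycles \cite[Theorem 4.2]{Fu}.

\begin{prop}[{\bf Local Rigidity of Codewords}]
\label{P:local}
Let $\nu$ be a $Q$-invariant Borel probability measure on the space of stopping sets. Then
\[
	\nu\{S\neq\emptyset\}\le\frac6r\sum_{i=1}^D\nu\{(1,i)\in S\}.
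\]
\end{prop}
\begin{proof}
By the ergodic decomposition we may assume that $\nu$ is ergodic. Put
$b=\sum_i\nu\{(1,i)\in S\}$. By invariance, $b$ is the expected number of edges of $S$ in any
given star, left or right. Let $F_1$ and $F_2$ be the events that $S$ meets the star of the
left vertex $1$ and of the right vertex $1$, respectively. Put $u=\max(\nu(F_1),\nu(F_2))$.
Since $S$ is a stopping set,
\[
	b\ge ru .
\]
If $(1,i)\in S$, then $S$ meets the stars of both ends of this edge, that is,
$S\in F_1\cap s_iF_2$. Applying (T2) to the Koopman representation on $L^2(\nu)$ gives
\[
	b\le\sum_{i=1}^D\nu(F_1\cap s_iF_2)
	\le D\Big(\nu(F_1)\nu(F_2)+\frac16\sqrt{\nu(F_1)\nu(F_2)}\Big)
	\le3r\Big(u^2+\frac u6\Big).
\]
Hence $u=0$ or $u\ge1/6$. In the first case $S=\emptyset$ a.s., by invariance. In the second
case $6b/r\ge1$.
\end{proof}

\subsection{Deformation}
Let $V=\ell^\infty(Q,k_0)$, with the action $(q.u)(g)=u(q^{-1}g)$.

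\begin{prop}[{\bf Codewords with Prescribed Symbols}]
\label{P:deform}
For each $u\in V$ there is a unique bounded codeword $y(u):\Edg\to k_0$ with
\[
	y(u)(g,i)=u(g)\qquad(g\in Q,\ i\in I_0).
\]
The map $u\mapsto y(u)$ is linear and $Q$-equivariant. Each symbol $y_e(u)=y(u)(e)$ is a limit,
uniform on bounded subsets of $V$, of finite linear combinations of values of $u$.
\end{prop}
\begin{proof}
Define $(Ju)(g,i)=u(g)$ for $i\in I_0$ and $(Ju)(g,i)=0$ otherwise. Define an operator $K$ on
$\ell^\infty(\Edg,k_0)$ by $(Ky)(g,i)=0$ for $i\in I_0$, and
\[
	(Ky)(g,i)=
	\begin{cases}
	\theta\sum_{j\notin I_1}(i-j)^{-1}\,y(g,j) & (i\in I_1),\\[3pt]
	\theta\sum_{j\notin I_2}(i-j)^{-1}\,y(gs_is_j^{-1},j) & (i\in I_2).
	\end{cases}
\]
The conditions on $y=y(u)$ say exactly that $y=Ju+Ky$. In both $\RR$ and $\QQ_p$ we have
$|(i-j)^{-1}|\le D$, so $\|K\|\le D^2|\theta|\le1/2$. The unique bounded solution is therefore
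$y=\sum_{n\ge0}K^nJu$. The remaining assertions hold because $J$ and $K$ commute with $Q$ and
each value of $K^nJu$ involves finitely many values of $u$.
\end{proof}

\begin{rem}
Replacing $u$ by $tu$ with $t$ close to $1$ moves the codeword only slightly in the topology
of $k_0$, but it changes every non-zero symbol. This is why Propositions~\ref{P:local} and
\ref{P:deform} are compatible. For a discrete alphabet, closeness in measure means agreement
on most edges, and this is what Popa's argument exploits.
\end{rem}

\subsection{The Kazhdan group}
Let $R$ be the ring of $k_0$-valued functions on $V$ generated by the constants $R_0$ and the
symbols $y_e$, $e\in\Edg$. It is countable. The group $Q$ acts on $R$ by
$(q.a)(u)=a(q^{-1}.u)$, and $q.y_e=y_{qe}$. Note that $e\mapsto y_e$ is a codeword with values
in $R$. Define
\[
	N=\El(R),\qquad\Gamma=N\rtimes Q .
\]
Elements of $N$ are functions $V\to\bG(k_0)$.

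\begin{thm}
\label{T:Kazhdan}
The group $\Gamma$ has property (T).
\end{thm}
\begin{proof}
Let $\xi_j$ be an asymptotically invariant sequence in a unitary representation of $\Gamma$.
By (T1) we may assume that each $\xi_j$ is $Q$-invariant. For $1\le i\le D$, the subgroup
$H_i=\El(R_0[y_{(1,i)}])$ has property (T) by Theorem~\ref{T:EJK}. Using (T1) again,
\[
	\eta_j:=\max_{1\le i\le D}\|\xi_j-P_{H_i}\xi_j\|\to0 .
\]

Put $B=\sum_{e\in\Edg}R_0y_e$ and $A=R_0+B$. For a character $\chi$ of the discrete abelian
group $B$, define
\[
	S(\chi)=\{e\in\Edg\mid\chi\text{ is non-trivial on }R_0y_e\}.
\]
This is a stopping set. Indeed, suppose that a star has at most $r$ edges in $S(\chi)$. By
Lemma~\ref{L:erasures}, the symbols of these edges lie in the $R_0$-span of symbols of edges
outside $S(\chi)$, and $\chi$ is trivial on that span. So the star misses $S(\chi)$.
The map $\chi\mapsto S(\chi)$ is Borel and $Q$-equivariant, and $S(\chi)$ is empty only for the
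trivial character.

Fix a root $\gamma$. Let $\nu_j$ be the spectral measure of $\xi_j$ for the abelian group
$x_\gamma(B)\cong B$. It is a probability measure on the dual group $\widehat B$, and it is
$Q$-invariant because $\xi_j$ is. By the spectral theorem and Proposition~\ref{P:local},
\begin{align*}
	\|\xi_j-P_{x_\gamma(B)}\xi_j\|^2
	&=\nu_j\{S(\chi)\ne\emptyset\}
	\le\frac6r\sum_{i=1}^D\nu_j\{(1,i)\in S(\chi)\}\\
	&=\frac6r\sum_{i=1}^D\|\xi_j-P_{x_\gamma(R_0y_{(1,i)})}\xi_j\|^2\le18\,\eta_j^2 .
\end{align*}
The last step uses $x_\gamma(R_0y_{(1,i)})<H_i$. We also have $x_\gamma(R_0)<H_1$. The
projection $P_{x_\gamma(A)}$ is the product of the commuting projections $P_{x_\gamma(R_0)}$
and $P_{x_\gamma(B)}$, so
\[
	\|\xi_j-P_{x_\gamma(A)}\xi_j\|^2\le19\,\eta_j^2 .
\]
Proposition~\ref{P:roots} now shows that $\|\xi_j-P_N\xi_j\|\to0$. Since $N$ is normal, the
vector $P_N\xi_j$ is fixed by $Q$ as well as by $N$. It is non-zero for large $j$.
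\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $Q\acts X$ be a p.m.p. action, and let $f:X\to k_0$ be bounded and measurable. The map
\[
	u_f:X\to V,\qquad u_f(x)(g)=f(g^{-1}.x),
\]
is $Q$-equivariant. For $n\in N$ and $q\in Q$ put
\[
	\alpha_f(nq,x)=n\big(u_f(q.x)\big)\in\bG(k_0).
\]
By Proposition~\ref{P:deform}, this is a measurable function of $x$, and it is continuous in
the situation described in the theorem. Since $(nq)(n'q')=n\,(q.n')\,qq'$, we have
\[
	\alpha_f(nq\,n'q',x)=n\big(u_f(qq'.x)\big)\,n'\big(u_f(q'.x)\big)
	=\alpha_f(nq,q'.x)\,\alpha_f(n'q',x).
\]
So $\alpha_f$ is a cocycle. For $t\in R_0$ we have $\alpha_f(x_\gamma(t),x)=x_\gamma(t)$, and
hence (4) follows from Lemma~\ref{L:dense}.

For (1)--(3), embed $\bL$ in some $\GL_m$ over $k$. Write $x$ for the image of $z\in Z$ in $X$.
The subgroup $N$ acts trivially on $X$, so for $n\in N$
\[
	\beta_f(n^j,z)=\iota\big(n(u_f(x))\big)^j .
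\]
Thus $\ex_{\beta_f}(n,z)$ exists and is the logarithm of the spectral radius of
$\iota(n(u_f(x)))$.

Fix a root $\gamma$ and an index $i\in I_0$, so that $y_{(1,i)}(u_f(x))=f(x)$. For
$b,c\in R_0$ consider
\[
	n_{b,c}=x_\gamma\big(c\,(y_{(1,i)}-b)\big)\,x_{-\gamma}(1)\in N .
\]
Its value at $u_f(x)$ is the image, under the root homomorphism $\SL_2\to\bG$, of a matrix with
trace $2+c(f(x)-b)$. Let $\Lambda(\tau)$ be the largest absolute value of a root of
$\lambda^2-\tau\lambda+1$. The composition of the root homomorphism with $\iota$ is a
non-trivial representation of $\SL_2$; let $w\ge1$ be its largest weight. Then
\begin{equation}
\label{e:exponent}
	\ex_{\beta_f}(n_{b,c},z)=w\log\Lambda\big(2+c(f(x)-b)\big).
\end{equation}

The countably many continuous functions $t\mapsto\Lambda(2+c(t-b))$, $b,c\in R_0$, separate
the points of $k_0$. Indeed, $\Lambda$ is bounded on bounded sets, and
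$\Lambda(\tau)\to\infty$ as $|\tau|\to\infty$. Given $t\ne t'$, first choose $c$ with
$|c(t-t')|$ large, and then use the density of $R_0$ to choose $b$ with $|c(t-b)|\le1$.

By (\ref{e:exponent}) and the Lusin--Souslin theorem, $f(x)$ is therefore a Borel function of
the countable family $(\ex_{\beta_f}(n_{b,c},z))_{b,c}$, and this function does not depend on
$f$. Assertions (1), (2) and (3) now follow from the corresponding parts of
Lemma~\ref{L:exponent}. Together with Theorem~\ref{T:Kazhdan}, this completes the proof. \qed

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{T:special}]
Apply Theorem~\ref{T:main} with $k=\RR$, $\bG=\SL_3$ and $Q=\SL_3(\ZZ)$. Let $\Gamma_0=N$, so
that $\Gamma/\Gamma_0=Q$. Take $X=\{0,1\}^Q$ and let $f$ be the coordinate at the identity.
The cocycle $\alpha_f$ is continuous. By (2) and (4), it is Zariski dense and not standard,
both on $X$ and on the extension $Z=X\times\{0,1\}^\Gamma$.
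\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:targets}]
We start with the negative statements. If $d\ge3$, then $\SL_3$ embeds in $\SL_d$ and in
$\GL_d$. An almost $k$-simple group $\bL$ of $k$-rank at least $2$ receives a non-trivial
$k$-homomorphism from $\SL_3$ or from $\Sp_4$ (see \cite[Ch.~I, \S1.6]{Ma} or
\cite[\S1.6]{BHV}). In each case apply Theorem~\ref{T:main}(2) with an infinite $Q$, with
$X=(X_0,\mu_0)^Q$, and with the indicator function of a set of measure strictly between $0$
and $1$ as $f$. Taking $Z=X$ gives a transitive index set, and taking
$Z=X\times(X_0,\mu_0)^\Gamma$ gives an essentially free action.

The groups in the positive statements have the Haagerup property \cite{CCJJV}. The groups of
rank zero are compact. The groups of rank one in question act properly on a tree or on a real
or complex hyperbolic space. The group $\GL_2(k)$ maps properly to
${\rm PGL}_2(k)\times k^\times$.

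It remains to check that a second countable locally compact group $L$ with the Haagerup
property is admissible. The following reduction to compact targets is known (see \cite{Jo}).
Let $\sigma$ be a unitary representation of $L$ on $\mathcal H$ whose coefficients vanish at
infinity and which has an asymptotically invariant sequence $v_j$. Let $\Gamma\acts X$ be an
ergodic p.m.p. action of a Kazhdan group, and let $\alpha:\Gamma\times X\to L$ be a cocycle.
The formula $(gF)(g.x)=\sigma(\alpha(g,x))F(x)$ defines a unitary representation on
$L^2(X,\mathcal H)$, in which the constant functions $v_j$ are asymptotically invariant. So
there is an invariant unit vector $F$, and $\|F(x)\|=1$ a.e. by ergodicity.

The action of $L$ on the unit sphere of $\mathcal H$ is proper. Hence its orbit space is
countably separated and its stabilizers are compact. By ergodicity,
$F(x)=\sigma(\phi(x))v$ for a fixed $v$ and a measurable $\phi:X\to L$. The cocycle
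$\phi(g.x)^{-1}\alpha(g,x)\phi(x)$ takes values in the compact stabilizer of $v$. If the action
is a generalized Bernoulli action, Popa's theorem untwists this cocycle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:characters}]
The $Q'$-invariant elements $u\in V$ form a vector space of dimension $[Q:Q']$. For such $u$,
the map $\varrho_u(nq)=n(u)$ is a homomorphism $\Gamma'\to\bG(k_0)$. Let $\gamma$ be a long
root, $i\in I_0$ and $g\in Q$. In the defining representation of $\bG$, the trace of
$\varrho_u\big(x_\gamma(y_{(g,i)})\,x_{-\gamma}(1)\big)$ is $u(g)$ plus a constant. As $g$ runs
over representatives of $Q'\backslash Q$, these traces define a dominant map from the character
variety to an affine space of dimension $[Q:Q']=[\Gamma:\Gamma']$.
\end{proof}

\begin{proof}[On Example~\ref{E:Lie}]
Let $X=\{0,1\}^\Gamma$. Choose a non-zero homoclinic point $w\in\TT^3$ of $a$, so that
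$a^jw\to0$ exponentially as $j\to\pm\infty$. The function
\[
	f(x)=\sum_{j\in\ZZ}x(a^j)\,a^jw
\]
is continuous, is not constant, and satisfies $f(a.x)=af(x)$. This identity shows that the
assignments $\alpha(h,x)=h$ for $h\in H$ and $\alpha(t,x)=f(x)$ respect the relation $ta=at$.
So they define a cocycle into $L=\TT^3\rtimes H$.

Suppose that $\alpha(g,x)=\phi(g.x)\varrho(g)\phi(x)^{-1}$. The projection of $\alpha$ to $H$
is a homomorphism. By \cite[Lemma 3.2]{Fu}, applied to a weakly mixing action and a discrete
target, the projection of $\phi$ to $H$ is a.e. constant. We may thus assume that $\phi$ takes
values in $\TT^3$. For a non-trivial unipotent $h\in H$ we then get $\phi(h.x)=h\phi(x)+v$
with a constant $v\in\TT^3$. A unipotent affine map of the torus has zero entropy, whereas $h$
acts on $X$ as a Bernoulli shift, whose non-trivial factors have positive entropy. Hence $\phi$
is a.e. constant. Then so is $f$, a contradiction.
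\end{proof}

\section{Appendix}

We prove Proposition~\ref{P:roots} after two lemmas. The notation is that of
\S\ref{SS:elementary}.

\begin{lem}[{\bf Generation}]
\label{L:generation}
The subgroups $x_\gamma(A)$, $\gamma\in\Pi$, generate $\El(R)$.
\end{lem}
\begin{proof}
Let $N'$ be the group they generate, and put $J_\gamma=\{a\in R\mid x_\gamma(a)\in N'\}$.
Let $A^m$ be the additive span of the $m$-fold products of elements of $A$. It is an
$R_0$-module, and $R=\bigcup_mA^m$. We show by induction on $m$ that $A^m\subset J_\gamma$ for
all $\gamma\in\Phi$.

For $\SL_d$, use the relation $[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)$ for distinct $i,j,l$. Taking
$b=1$ and moving around the cycle $\ZZ/d$ gives the case $m=1$. The same relation gives the
inductive step.

For $\Sp_4$, let $\lambda$ be a long root and $\sigma$ a short root such that $\lambda+\sigma$
is a root. Then
\[
	[x_\lambda(a),x_\sigma(b)]=x_{\lambda+\sigma}(\pm ab)\,x_{\lambda+2\sigma}(\pm ab^2),
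\]
and the two factors on the right commute. Comparing $b$ with $-b$, we find that
\begin{equation}
\label{e:J}
	a\in J_\lambda,\ b\in J_\sigma\quad\Longrightarrow\quad
	2ab\in J_{\lambda+\sigma},\ \ 2ab^2\in J_{\lambda+2\sigma}.
\end{equation}
Apply this with $\sigma=\epsilon_1-\epsilon_2$, $b=1$ and
$\lambda\in\{2\epsilon_2,-2\epsilon_1\}$. Since $2A=A$, we get $A\subset J_\gamma$ for all four
long roots. So $N'$ contains representatives of the reflections in the long roots. These
reflections generate a group that is transitive on the short roots, which settles the case
$m=1$.

If the claim holds for $m$, then (\ref{e:J}) gives $A^{m+1}\subset J_\gamma$ for every short
root $\gamma$. Every long root is a sum $\sigma+\sigma'$ of orthogonal short roots, and
$[x_\sigma(a),x_{\sigma'}(1)]=x_{\sigma+\sigma'}(\pm2a)$. This gives the claim for the long
roots.
\end{proof}

The tensor square argument in the next lemma is taken from \cite{EJ}; see also \cite{CK}.

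\begin{lem}[{\bf Angles in nilpotent groups}]
\label{L:angles}
Let $W$ be a countable nilpotent group of class at most $3$, generated by two abelian subgroups
$U,U'$ that are divisible by every prime less than $100$. Then
$\|P_UP_{U'}-P_W\|\le1/3$ in every unitary representation of $W$.
\end{lem}
\begin{proof}
Let $\delta_c$ be the supremum of $\|P_UP_{U'}-P_W\|$ over all such groups of class at most $c$
and all their representations. Clearly $\delta_1=0$. We claim that
\[
	\delta_c^2\le\delta_{c-1}+\tfrac1{100}\qquad(c=2,3).
\]
This gives $\delta_2\le1/10$ and $\delta_3^2\le11/100<1/9$.

By direct integral decomposition, it suffices to bound $\|P_UP_{U'}\|$ in a non-trivial
irreducible representation $\pi$. If $\pi$ is one-dimensional, then $P_UP_{U'}=0$. Otherwise
$n=\dim\pi>100$. Indeed, $\pi(W)$ is then nilpotent and non-abelian, so its second center
contains a non-central element $z$. By Schur's lemma, $g\mapsto[z,\pi(g)]$ is a non-trivial
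character of $W$. If $n<\infty$, its values are $n$-th roots of unity, as one sees by taking
determinants. This character is non-trivial on $U$ or on $U'$, so $n$ has a prime factor
greater than $100$.

Let $v$ and $v'$ be unit vectors fixed by $U$ and $U'$, respectively. The representation
$\pi\otimes\bar\pi$ factors through the quotient of $W$ by its center, which has class at most
$c-1$. The projections of $v\otimes\bar v$ and $v'\otimes\bar v'$ to the invariant vectors have
norm $n^{-1/2}$, and they vanish if $n=\infty$. Hence
\[
	|\ip{v}{v'}|^2=\ip{v\otimes\bar v}{v'\otimes\bar v'}\le\delta_{c-1}+\frac1n ,
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:roots}]
We use an inequality for two projections that is familiar from \cite{FNW}. For $\gamma\in\Pi$
put $h_\gamma=1-P_{x_\gamma(A)}$. Let $\gamma\neq\gamma'$ belong to $\Pi$, and let $W$ be the
group generated by $x_\gamma(A)$ and $x_{\gamma'}(A)$. It is nilpotent of class at most $3$.

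Any two orthogonal projections satisfy $\|P+P'\|\le1+\|PP'\|$. So, by Lemma~\ref{L:angles}, the
operator $h_\gamma+h_{\gamma'}$ is at least $2/3$ on the orthogonal complement of the
$W$-invariant vectors. It vanishes on the invariant vectors. Therefore
$(h_\gamma+h_{\gamma'})^2\ge\frac23(h_\gamma+h_{\gamma'})$, that is,
\[
	h_\gamma h_{\gamma'}+h_{\gamma'}h_\gamma\ge-\tfrac13(h_\gamma+h_{\gamma'}).
\]
If the two root subgroups commute, then the left hand side is non-negative. Each of the root
subgroups indexed by $\Pi$ commutes with all but at most two of the others. Consequently
$\Delta=\sum_{\gamma\in\Pi}h_\gamma$ satisfies
\[
	\Delta^2\ge\Delta-\tfrac23\Delta=\tfrac13\Delta .
\]
Thus the spectrum of $\Delta$ lies in $\{0\}\cup[1/3,\infty)$. By Lemma~\ref{L:generation}, the
kernel of $\Delta$ is the space of $\El(R)$-invariant vectors. It follows that
\[
	\|\xi-P_{\El(R)}\xi\|^2\le3\ip{\Delta\xi}{\xi}=3\sum_{\gamma\in\Pi}\|h_\gamma\xi\|^2 .
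	\qedhere
\]
\end{proof}

\end{document}
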